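\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\ol\overline
\let\ul\underline
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{A short proof of density in Birch's theorem on forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Z$ be cut out by forms of odd degree over a Birch field $K$ of characteristic zero. Lampert and Snowden proved that $Z(K)$ is Zariski dense in $Z$ when the forms have high strength. We give a short proof that uses only the definition of strength and textbook algebraic geometry. A linear section shows that the closure of the rational zeros of any odd degree system has bounded codimension. From this, one Taylor expansion produces a large rational subspace of $Z$ along which the derivatives of the forms are as independent as possible. Projecting from this subspace gives density.
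\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1957, Birch \cite{Birch} showed that a system of odd degree forms over a number field has a non-trivial zero once the number of variables is large. All that his argument asks of the field is that diagonal forms of odd degree behave in this way. Lampert and Snowden \cite{LS} proved that over any such field of characteristic zero the zeros are plentiful: their Zariski closure has bounded codimension, and they are dense if the system has high strength. This followed the corresponding work of Bik, Draisma, and Snowden \cite{BDS} on Brauer's theorem \cite{Brauer}.

The proof in \cite{LS} runs Birch's diagonalization argument while keeping track of density at every stage, and for this it needs several deep theorems about strength. Our aim is to show that density can be recovered afterwards, from the bare statement of Birch's theorem, and that none of those theorems is needed.

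\subsection{Statement of results}

We use the terminology of \cite{LS}.

\begin{definition}
A field $K$ is a \emph{Birch field} if for each odd $d$ there is an integer $N_K(d)$ such that every diagonal form of degree $d$ over $K$ in $N_K(d)$ variables has a non-trivial zero.
\end{definition}

Fix a Birch field $K$ of characteristic zero. Let $\ul{f}=(f_1,\ldots,f_r)$ be forms of odd degrees $d_1,\ldots,d_r \le d$ on a finite dimensional $K$-vector space $V$, and let $Z=Z(\ul{f})$ be their common zero locus. Each constant below carries the number of the statement that asserts its existence, and may depend on $K$. Birch's theorem reads as follows.

\begin{theorem}[Birch] \label{birch}
If $\dim V \ge C_{\ref*{birch}}(d,r,\ell)$ then $Z$ contains an $\ell$-dimensional $K$-subspace of $V$.
\end{theorem}

The \emph{strength} of a form of degree $e$ is the least $s$ such that it is a sum of $s$ products of two forms over $K$ of degree $<e$. Thus the zero form has strength~$0$ and a non-zero linear form has strength~$\infty$. The \emph{collective strength} $\str(\ul{f})$ is the least strength of a non-trivial $K$-linear combination of $f_k$'s of a common degree. The two results we reprove are \cite[Theorems~1.3 and~1.4]{LS}, the second being the main one.

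\begin{theorem} \label{codim}
The Zariski closure of $Z(K)$ has codimension less than $C_{\ref*{birch}}(d,r,1)$ in $V$.
\end{theorem}

\begin{theorem} \label{main}
If $\str(\ul{f}) \ge C_{\ref*{main}}(d,r)$ then $Z(K)$ is Zariski dense in $Z$.
\end{theorem}

\subsection{Comments on the proofs}

In \cite{LS}, Theorem~\ref{codim} is deduced from Theorem~\ref{main}. We go in the opposite direction. The starting point is that Theorem~\ref{codim} is an immediate consequence of Theorem~\ref{birch}: a cone of large codimension meets some large rational subspace only at the origin, and Birch's theorem forbids this.

Call a subspace $U \subset Z$ \emph{free} if every tuple of forms on $U$ of degrees $d_1-1,\ldots,d_r-1$ is the restriction of a directional derivative of $\ul{f}$. Theorem~\ref{main} splits into two steps.
\begin{enumerate}
\item \emph{High strength gives a large free subspace over $K$.} By Theorem~\ref{codim}, the rational $m$-tuples that span a subspace of $Z$ are dense in a variety of bounded codimension. If none of them is free, the derivatives of $\ul{f}$ satisfy a linear relation along this variety. Expanding the relation at a rational point bounds the strength.
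\item \emph{A large free subspace $U$ gives density.} On each translate of $U$ the degrees of the equations drop by one, and for a dense set of translates the new equations again have a free subspace. So we can induct on the degree.
\end{enumerate}
The second step works over any infinite field and for degrees of either parity. The appearance of even degrees in the induction, which is the central difficulty in \cite{LS}, therefore does no harm.

\subsection{Earlier work}

The proof of Theorem~\ref{main} in \cite{LS} passes through a multi-homogeneous density theorem, orthogonal decompositions, and a normal form. It relies on the Ananyan--Hochster theorem on singular loci \cite{AH}, the behavior of strength under field extension \cite{BDLZ}, a surjectivity theorem of Kazhdan and Ziegler \cite{KZ}, and a theorem of Grothendieck from \cite{SGA}. We use none of these. Later papers prove quantitative density theorems: Lampert \cite{Lam} for Brauer fields, by diagonalization, and Lampert, Snowden, and Ziegler \cite{LSZ} for Brauer fields and number fields, using the circle method for the latter. We make no attempt to match their bounds.

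Several of our ingredients are old. Step~(2) is a version of the unirationality construction of Morin \cite{Morin} and Predonzan \cite{Predonzan}; see \cite{PS, HMP} for modern accounts. Erman and Riedl \cite{ER} apply that construction to complete intersections of high strength over the complex numbers. Brandes \cite{Brandes} combines it with the existence of rational linear spaces to treat smooth hypersurfaces over number fields. In step~(1), the idea of bounding rank by an expansion at a rational point comes from Kazhdan, Lampert, and Polishchuk \cite[Appendix~A]{KLP}, and has its roots in Schmidt's work \cite{Schmidt}. The substitution $u_i=\lambda_i x$ is used in \cite[\S 2]{LS} and \cite{ER}. What we have not found elsewhere is the direct deduction of Theorem~\ref{codim} from Theorem~\ref{birch}, and its use to construct free subspaces over $K$.

\subsection{Outline and conventions}

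Theorems~\ref{birch} and~\ref{codim} are proved in \S \ref{s:birch}. Steps~(1) and~(2) occupy \S \ref{s:free} and \S \ref{s:dense}, and \S \ref{s:remarks} records some by-products.

Forms and linear subspaces are defined over $K$ unless we say otherwise. Zariski closure, dimension, and irreducibility are taken over $\ol{K}$. We write $\cP_e(V)$ for the space of forms of degree $e$ on $V$, so that $\dim \cP_e(V) \le (\dim V)^e$, and $\partial_v$ for the derivative in the direction $v$.

\section{Birch's theorem and bounded codimension} \label{s:birch}

We include Birch's argument so that nothing is assumed about $K$ beyond the definition.

\begin{proof}[Proof of Theorem~\ref{birch}]
We induct on the odd integer $d$, the case $d=1$ being linear algebra. Since the equations can be imposed one after another, it is enough to treat a single form $f$ of degree $d \ge 3$.

We claim that, for any $n$, if $\dim V$ is large then there are independent $n$-dimensional subspaces $A$ and $B$ with $f(a+b)=f(a)+f(b)$ for all $a \in A$ and $b \in B$. Write $V=V_1 \oplus V_2$ with $\dim V_2=C_{\ref*{birch}}(d-2,dn^d,n)$, and let $F_i$ be the part of $f$ of bidegree $(i,d-i)$. For odd $i<d$, expand $F_i$ in the coordinates of $V_2$. The coefficients are boundedly many forms of odd degree $<d$ on $V_1$, so by induction they vanish on an $n$-dimensional subspace $A \subset V_1$. For even $i>0$, expand $F_i|_{A \oplus V_2}$ in the coordinates of $A$. This gives at most $dn^d$ forms of odd degree $<d$ on $V_2$, and they vanish on an $n$-dimensional subspace $B \subset V_2$. The claim follows.

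Keep one non-zero vector of $A$ and repeat the construction inside $B$. If $\dim V$ is large, we reach a subspace of dimension $\ell \cdot N_K(d)$ on which $f$ is diagonal. Divide its coordinates into $\ell$ blocks of size $N_K(d)$ and choose a non-trivial zero in each block. These $\ell$ vectors are independent, and $f$ vanishes on their span.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{codim}]
Let $Y$ be the closure of $Z(K)$ and let $c$ be its codimension. As $K$ is infinite, $Y$ is a cone. The $c$-dimensional subspaces that meet $Y$ only at the origin therefore form a non-empty open subset of the Grassmannian, and this open set has a $K$-point $L$. The restriction of $\ul{f}$ to $L$ has no non-trivial zero over $K$, so $c<C_{\ref*{birch}}(d,r,1)$.
\end{proof}

\section{Constructing free subspaces} \label{s:free}

The following definition applies to forms of arbitrary positive degrees.

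\begin{definition} \label{def:free}
A subspace $U \subset V$ is \emph{free} for $\ul{f}$ if every $f_k$ vanishes on $U$ and the linear map
\[
\delta \colon V \to \prod_{k=1}^r \cP_{d_k-1}(U), \qquad \delta(v)=\big( (\partial_v f_1)|_U, \ldots, (\partial_v f_r)|_U \big)
\]
is surjective.
\end{definition}

\begin{proposition} \label{prop:free}
Suppose that the $d_k$ are odd and not all equal to~$1$, and let $m \ge 1$. If $\str(\ul{f}) \ge C_{\ref*{prop:free}}(d,r,m)$ then $\ul{f}$ has a free subspace of dimension $m$.
\end{proposition}

\begin{proof}
Put $R=rm^d$ and $N=C_{\ref*{birch}}(d,R,1)$. Assuming that there is no such subspace, we show that $\str(\ul{f})<d(N+R)$. For $u=(u_1,\ldots,u_m) \in V^m$, write $t \cdot u=t_1u_1+\cdots+t_mu_m$.

\textit{The set of tuples.} Let $X$ be the set of $K$-points $u$ of $V^m$ such that each $f_k(t \cdot u)$ vanishes identically in $t$. It is defined by at most $R$ forms of odd degrees $\le d$. By Theorem~\ref{codim}, its closure has an irreducible component $Y$ of codimension $c<N$. The set $X \cap Y$ consists of $K$-points and is dense in $Y$, so its vanishing ideal $\fp \subset K[u]$ is a prime of height $c$. The local ring $K[u]_{\fp}$ is regular, so its maximal ideal is generated by $c$ elements $g_1,\ldots,g_c \in \fp$.

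\textit{A linear relation.} Expand
\[
(\partial_v f_k)(t \cdot u)=\sum_{|\alpha|=d_k-1} a_{k,\alpha}(u,v)\, t^{\alpha}.
\]
There are at most $R$ coefficients $a_{k,\alpha}$. Each is linear in $v$ and homogeneous of degree $d_k-1$ in $u$.

Suppose that the linear forms $a_{k,\alpha}(p,-)$ were independent for some $p \in X$. Then the map $v \mapsto ((\partial_v f_k)(t \cdot p))_k$ would be onto $\prod_k \cP_{d_k-1}(K^m)$. This forces $p_1,\ldots,p_m$ to be independent, since a non-zero $t$ with $t \cdot p=0$ would be a zero of every form of degree $d_k-1$, for any $k$ with $d_k>1$. Their span would thus be a free subspace of dimension $m$.

Hence these linear forms are dependent at every point of $X \cap Y$. By considering minors, we see that they are dependent over the fraction field of $K[u]/\fp$. So there are $b_{k,\alpha} \in K[u]$, not all in $\fp$, such that the linear form $\sum b_{k,\alpha}a_{k,\alpha}$ in $v$ has all its coefficients in $\fp$. After multiplying the $b_{k,\alpha}$ by a common element outside $\fp$, we obtain a polynomial identity
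\[
\sum_{k,\alpha} b_{k,\alpha}(u)\, a_{k,\alpha}(u,v)=\sum_{j=1}^c g_j(u)\, h_j(u,v)
\]
with each $h_j$ linear in $v$. Choose $p \in X \cap Y$ such that the scalars $\beta_{k,\alpha}=b_{k,\alpha}(p)$ are not all zero. Then
\begin{equation} \label{eq:relation}
\sum_{k,\alpha} \beta_{k,\alpha}\, a_{k,\alpha}=\sum_{j=1}^c g_j h_j+\sum_{k,\alpha} (\beta_{k,\alpha}-b_{k,\alpha})\, a_{k,\alpha}.
\end{equation}
The right side is a sum of at most $c+R$ products, and both factors of every product vanish at $(u,v)=(p,0)$.

\textit{Expansion at $p$.} Let $e$ be the largest $d_k$ for which some $\beta_{k,\alpha}$ is non-zero. For $\lambda \in K^m$, substitute $u_i=p_i+\lambda_i x$ and $v=x$ in \eqref{eq:relation}, and take the part of degree $e$ in $x \in V$.

On the right, no factor has a constant term. Each product therefore contributes at most $e-1$ products of forms of degree $<e$, and the result has strength at most $(e-1)(c+R)$.

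On the left, $a_{k,\alpha}$ becomes a polynomial of degree at most $d_k$. By Euler's identity, its part of degree $d_k$ is the coefficient of $t^{\alpha}$ in $d_k(\sum_i t_i\lambda_i)^{d_k-1}f_k(x)$. So the left side gives
\[
\sum_{k \,:\, d_k=e} \gamma_k(\lambda) f_k(x), \qquad \text{where} \quad \gamma_k(\lambda)=\sum_{|\alpha|=e-1} \frac{e!}{\alpha_1! \cdots \alpha_m!}\, \beta_{k,\alpha}\, \lambda^{\alpha}.
\]
The polynomials $\gamma_k$ are not all zero, so this combination is non-trivial for some $\lambda \in K^m$. Thus $\str(\ul{f}) \le (e-1)(c+R)<d(N+R)$.
\end{proof}

\section{Density of rational points} \label{s:dense}

In \S \ref{ss:lemmas} and \S \ref{ss:project}, the field $K$ is only required to be infinite, and the degrees may be any positive integers.

\subsection{Two lemmas} \label{ss:lemmas}

\begin{lemma} \label{lem:irred}
If $f_1,\ldots,f_r$ have a free subspace $U$ with $\dim U>r$, then $Z$ is irreducible of codimension $r$.
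\end{lemma}

\begin{proof}
Work over $\ol{K}$. For non-zero $u \in U$, composing $\delta$ with evaluation at $u$ shows that the Jacobian of $\ul{f}$ has rank $r$ at $u$. So $u$ lies on exactly one component of $Z$, and this component has codimension $r$. Let $Z_0$ be a component containing $U$. Any component is a cone of codimension at most $r$, so it contains a non-zero point of $U$, and hence equals $Z_0$.
\end{proof}

\begin{lemma} \label{lem:dense}
Let $1 \le e_1,\ldots,e_r \le e$ and $\ell \ge 1$, and let $U$ be a vector space of dimension at least $\ell+r\ell^{e-1}$. Then the $K$-points of $Q=\prod_k \cP_{e_k}(U)$ that have a free subspace of dimension $\ell$ are Zariski dense in $Q$.
\end{lemma}

\begin{proof}
Fix an $\ell$-dimensional subspace $W \subset U$. Let $Q_0 \subset Q$ be the kernel of restriction to $W$, and let $G \subset Q_0$ be the open set of tuples for which $W$ is free. This set is non-empty. Indeed, in coordinates $(w,y)$ on $U$ with $W=\{y=0\}$, it contains the tuple $g_k=\sum_{|\alpha|=e_k-1} y_{k,\alpha}w^{\alpha}$, where the $y_{k,\alpha}$ are distinct $y$-coordinates.

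Consider the map
\[
\GL(U) \times G \to Q, \qquad (\sigma,\ul{g}) \mapsto \ul{g} \circ \sigma.
\]
Its source is open in an affine space, and $\sigma^{-1}W$ is free for $\ul{g} \circ \sigma$. So it suffices to show that the map is dominant, and we check that its differential at $(1,\ul{g})$ is surjective. The image of the differential contains $Q_0$. It also contains $\phi \cdot \partial_v \ul{g}$ for all $\phi \in U^*$ and $v \in U$, as one sees by differentiating along the endomorphism $u \mapsto \phi(u)v$. Since $W$ is free for $\ul{g}$, the restrictions of these tuples to $W$ span $\prod_k \cP_{e_k}(W)=Q/Q_0$.
\end{proof}

\subsection{Projection from a free subspace} \label{ss:project}

Define $m(1,r)=r+1$ and, for $d \ge 2$,
\[
m(d,r)=\ell+r\ell^{d-2}, \qquad \text{where } \ell=m(d-1,r).
\]
These numbers exceed $r$ and increase with $r$.

\begin{proposition} \label{prop:dense}
If forms $f_1,\ldots,f_r$ of positive degrees $\le d$ have a free subspace $U$ with $\dim U \ge m(d,r)$, then $Z(K)$ is Zariski dense in $Z$.
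\end{proposition}

\begin{proof}
We induct on $d$. If all the forms are linear there is nothing to prove. Otherwise, replace $V$ by the common kernel of the linear $f_k$'s and discard those forms. The subspace $U$ is still free, because the components of $\delta(v)$ that correspond to linear forms are the values $f_k(v)$. So we may assume that every $d_k \ge 2$.

Put $\ell=m(d-1,r)$. Let $D$ be the set of $K$-points $x$ of $V$ such that the tuple $\delta(x)$ of forms on $U$ has a free subspace of dimension $\ell$. Since $\delta$ is a linear surjection, Lemma~\ref{lem:dense} shows that $D$ is dense in $V$.

\textit{The fibers.} Let $x \in D$. We claim that $Z \cap (x+U)$ is non-empty and that its $K$-points are dense in it. As $f_k$ vanishes on $U$, there is a form $g_k$ of degree $d_k-1$ on $K \oplus U$ with
\[
f_k(sx+u)=s \cdot g_k(s,u).
\]
The restriction of $\ul{g}$ to $s=0$ is $\delta(x)$. So an $\ell$-dimensional subspace of $U$ that is free for $\delta(x)$ is also free for $\ul{g}$, and by induction the $K$-points of $Z(\ul{g})$ are dense. By Lemma~\ref{lem:irred}, $Z(\ul{g})$ has dimension $\dim U+1-r$, while its intersection with $s=0$ is $Z(\delta(x))$ and has dimension $\dim U-r$. Hence the open subset $s \ne 0$ of $Z(\ul{g})$ is non-empty. It maps onto $Z \cap (x+U)$ by $(s,u) \mapsto x+u/s$, which proves the claim.

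\textit{The base.} The image of the projection $\pi \colon Z \to V/U$ contains the image of $D$, so $\pi$ is dominant. Let $\Omega$ be a non-empty open subset of $Z$. Since $Z$ is irreducible (Lemma~\ref{lem:irred}), the constructible set $\pi(\Omega)$ is dense in $V/U$, and so contains a non-empty open set. It therefore contains the image of some $x \in D$. Now $\Omega \cap (x+U)$ is a non-empty open subset of $Z \cap (x+U)$, and so it has a $K$-point.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If every $f_k$ is linear then $Z$ is a linear subspace and the result is clear. Otherwise, take $C_{\ref*{main}}(d,r)=C_{\ref*{prop:free}}(d,r,m(d,r))$. Proposition~\ref{prop:free} provides a free subspace of dimension $m(d,r)$, and Proposition~\ref{prop:dense} applies.
\end{proof}

\section{Further remarks} \label{s:remarks}

\begin{remark}
Section~\ref{s:birch} uses only that $K$ is an infinite Birch field. So Theorem~\ref{codim} holds for such fields in every characteristic, which settles for that theorem the question about low characteristic raised in \cite[Remark~1.6]{LS}. In the proof of Theorem~\ref{main}, the characteristic matters only through the factor $e!$ in $\gamma_k$. The proof is therefore valid for infinite Birch fields of characteristic greater than $d$.
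\end{remark}

\begin{remark}
The parity of the degrees enters only through Theorem~\ref{birch}. If Brauer's theorem \cite{Brauer} is used in its place, the same arguments prove the two main theorems of \cite{BDS} in characteristic zero, for forms of arbitrary degrees.
\end{remark}

\begin{remark}
The proof gives the explicit value
\[
C_{\ref*{main}}(d,r)=d \cdot \big( C_{\ref*{birch}}(d,R,1)+R \big), \qquad R=r \cdot m(d,r)^d,
\]
and $R$ is a polynomial in $r$ for fixed $d$. Thus, over any Birch field of characteristic zero, a polynomial bound for the existence of one non-trivial zero implies polynomial bounds in Theorems~\ref{codim} and~\ref{main}.
\end{remark}

\begin{thebibliography}{BDLZ}

\bibitem[AH]{AH} Tigran Ananyan, Melvin Hochster. Small subalgebras of polynomial rings and Stillman's conjecture. \textit{J.\ Amer.\ Math.\ Soc.} \textbf{33} (2020), pp.~291--309.

\bibitem[BDLZ]{BDLZ} Arthur Bik, Jan Draisma, Amichai Lampert, Tamar Ziegler. Strength and partition rank under limits and field extensions. Preprint.

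\bibitem[BDS]{BDS} Arthur Bik, Jan Draisma, Andrew Snowden. Two improvements in Brauer's theorem on forms. \arxiv{2401.02067}

\bibitem[Bir]{Birch} B. J. Birch. Homogeneous forms of odd degree in a large number of variables. \textit{Mathematika} \textbf{4} (1957), pp.~102--105.

\bibitem[Brd]{Brandes} Julia Brandes. Linear spaces on hypersurfaces over number fields. \textit{Michigan Math.\ J.} \textbf{66} (2017), pp.~769--784. \arxiv{1610.08863}

\bibitem[Bra]{Brauer} Richard Brauer. A note on systems of homogeneous algebraic equations. \textit{Bull.\ Amer.\ Math.\ Soc.} \textbf{51} (1945), pp.~749--755.

\bibitem[ER]{ER} Daniel Erman, Eric Riedl. A transfer principle for unirationality. \arxiv{2410.20051}

\bibitem[HMP]{HMP} Joe Harris, Barry Mazur, Rahul Pandharipande. Hypersurfaces of low degree. \textit{Duke Math.\ J.} \textbf{95} (1998), pp.~125--160.

\bibitem[KLP]{KLP} David Kazhdan, Amichai Lampert, Alexander Polishchuk. Schmidt rank and singularities. \textit{Ukrainian Math.\ J.} \textbf{75} (2024), pp.~1420--1442. \arxiv{2104.10198}

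\bibitem[KZ]{KZ} David Kazhdan, Tamar Ziegler. Applications of algebraic combinatorics to algebraic geometry. \textit{Indag.\ Math.\ (N.S.)} \textbf{32} (2021), pp.~1412--1428.

\bibitem[Lam]{Lam} Amichai Lampert. Density of solutions for systems of forms. \arxiv{2507.11514}

\bibitem[LS]{LS} Amichai Lampert, Andrew Snowden. Two improvements in Birch's theorem on forms. \arxiv{2406.18498}

\bibitem[LSZ]{LSZ} Amichai Lampert, Andrew Snowden, Tamar Ziegler. Polynomial bounds for Birch's theorem. \arxiv{2512.00697}

\bibitem[Mor]{Morin} Ugo Morin. Sull'unirazionalit\`a dell'ipersuperficie algebrica di qualunque ordine e dimensione sufficientemente alta. \textit{Atti del Secondo Congresso dell'Unione Matematica Italiana} (Bologna, 1940), 1942, pp.~298--302.

\bibitem[PS]{PS} Kapil Paranjape, V. Srinivas. Unirationality of the general complete intersection of small multidegree. \textit{Ast\'erisque} \textbf{211} (1992), pp.~241--248.

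\bibitem[Pre]{Predonzan} Arno Predonzan. Sull'unirazionalit\`a della variet\`a intersezione completa di pi\`u forme. \textit{Rend.\ Sem.\ Mat.\ Univ.\ Padova} \textbf{18} (1949), pp.~163--176.

\bibitem[Sch]{Schmidt} Wolfgang M. Schmidt. The density of integer points on homogeneous varieties. \textit{Acta Math.} \textbf{154} (1985), pp.~243--296.

\bibitem[SGA]{SGA} A. Grothendieck. \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2).} North-Holland, 1968.

\end{thebibliography}

\end{document}
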